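\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A holomorphic general Hodge theorem for complex tori\\ and varieties of effective Abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{KEYLEMMA}[SATZ]{Key Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{FRAGE}[SATZ]{Question}
\newtheorem{VERMUTUNG}[SATZ]{Conjecture}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\mdseries\scshape}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
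\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\maketitle

{\footnotesize {\em 2020 Mathematics Subject Classification:} 14C30, 14K20, 19D45, 32J25}

{\footnotesize {\em Keywords:} general Hodge conjecture, complex tori, analytic Milnor $K$-sheaves, transfers, strictness}

\section*{Abstract}

We study which rational classes of degree $p+q$ come from the $q$-th cohomology of the $p$-th analytic Milnor $K$-sheaf. On a complex torus with algebraic normalized period matrix these are, for all $p$ and $q$, exactly the classes in the $p$-th step $F^p$ of the Hodge filtration. On an arbitrary complex torus they include every Hodge substructure contained in $F^p$. The latter result extends to varieties of effective Abelian type, such as products of curves and Fermat hypersurfaces. On tori the classes already come from the exterior powers of the sheaf of units. We show that this stronger statement fails for a rational class in $F^2$ on an Abelian variety with transcendental periods, which answers a question of H\"ormann in the negative.

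\section{Introduction}

Let $X$ be a compact K\"ahler manifold, let $p\ge1$ and $q\ge0$, and put $m=p+q$. Write $F^pH^m(X,\Q)$ for the space of rational classes in the $p$-th step of the Hodge filtration, and $F^p_{\max}H^m(X,\Q)$ for the largest Hodge substructure contained in it. For $q=p$ both are the space of Hodge classes. In general they differ, which led Grothendieck \cite{Gro69} to replace the first by the second in Hodge's original formulation of the

\begin{VERMUTUNG}[General Hodge conjecture]
If $X$ is projective, every class in $F^p_{\max}H^m(X,\Q)$ is supported on an algebraic subset of codimension at least $p$.
\end{VERMUTUNG}

This article is about a holomorphic counterpart. Let $\KK_p^{M,\mathrm{an}}$ be the sheaf of Milnor $K$-groups of holomorphic functions. It is a quotient of $\Lambda^p_\Z\OO_X^*$, and $(2\pi i)^{-p}\dlog\wedge\dots\wedge\dlog$ maps it to the sheaf $\Omega^p_c$ of closed holomorphic $p$-forms. This gives maps
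\[ H^q(X,\Lambda^p_\Z\OO_X^*)_\Q \longrightarrow H^q(X,\KK_p^{M,\mathrm{an}})_\Q \xrightarrow{\ \dlog\ } H^q(X,\Omega^p_c)=F^pH^m(X,\C). \]
Let $F^p_\OO H^m(X,\Q)$ and $F^p_\KK H^m(X,\Q)$ be the spaces of rational classes in the image of the first and of the second group, respectively. Thus
\[ F^p_\OO H^m(X,\Q)\ \subseteq\ F^p_\KK H^m(X,\Q)\ \subseteq\ F^pH^m(X,\Q). \]
H\"ormann \cite[Theorem 1.2 and its proof]{Hor26} showed that the three spaces agree when $p=q=2$ and $X$ is a complex torus with algebraic normalized period matrix, i.e.\ when $H^{1,0}\subset H^1(X,\Q)\otimes\C$ is defined over a number field. We prove:

\begin{SATZ}[Holomorphic general Hodge theorem]\label{THMTORI}
Let $X$ be a complex torus and let $1\le p\le m$.
\begin{enumerate}
\item We have $F^p_{\max}H^m(X,\Q)\subseteq F^p_\OO H^m(X,\Q)$.
\item If the normalized period matrix of $X$ is algebraic, then
\[ F^p_\OO H^m(X,\Q)=F^p_\KK H^m(X,\Q)=F^pH^m(X,\Q). \]
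\end{enumerate}
\end{SATZ}

The special case $m=2p$ of part 1 is the generalization expected in the introduction of \cite{Hor26}. Part 2 says that, for algebraic periods, even the counterpart of Hodge's \emph{original} conjecture holds. It is not a consequence of part 1: Grothendieck's counterexample, the cube of an elliptic curve with cubic period, has an algebraic period matrix.

The second result goes beyond tori. Call a connected smooth projective variety $Y$ \emph{of effective Abelian type} if there are an Abelian variety $A$ and a rational algebraic cycle of dimension $\dim Y$ on $Y\times A$ which induces a surjection $H^\bullet(A,\Q)\to H^\bullet(Y,\Q)$. (Such a cycle preserves degrees.)

\begin{SATZ}\label{THMAB}
Let $X=Y\times T$, where $Y$ is of effective Abelian type and $T$ is a complex torus, possibly a point. For all $1\le p\le m$ we have
\[ F^p_{\max}H^m(X,\Q)\subseteq F^p_\KK H^m(X,\Q). \]
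In particular, every Hodge class of degree $2p$ comes from $H^p(X,\KK_p^{M,\mathrm{an}})_\Q$. If $A$ and $T$ have algebraic normalized period matrices, then $F^p_\KK H^m(X,\Q)=F^pH^m(X,\Q)$.
\end{SATZ}

For example, $Y$ can be any product of curves, Fermat hypersurfaces, Abelian varieties, and K3 surfaces with algebraic Kuga--Satake correspondence (see \ref{PAREX}). According to the preprint \cite{OAIc}, the last condition holds for every projective K3 surface.

For projective $X$ and $q=p$, the conclusion of Theorem~\ref{THMAB} would follow from the Hodge conjecture by Bloch's formula. Proofs of that conjecture for Abelian varieties of CM-type and for products of K3 surfaces have recently appeared in the preprints \cite{OAIa,OAIb}. We do not use them. To my knowledge the conjecture is open for general Abelian varieties and products of curves. On non-algebraic tori, Hodge classes need not even be generated by Chern classes of coherent sheaves \cite{Voi02}.

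Can the hypothesis on the periods be dropped from Theorem~\ref{THMTORI}.2, and can $F_\KK$ be replaced by $F_\OO$ in Theorem~\ref{THMAB}? Neither is possible:

\begin{SATZ}\label{THMNEG}
\begin{enumerate}
\item There is an Abelian variety $X$ of dimension $42$ with $F^2_\OO H^6(X,\Q)\neq F^2H^6(X,\Q)$.
\item For a smooth quadric $Y$ of dimension $4$ we have $F^2_\OO H^4(Y,\Q)\ne F^2_\KK H^4(Y,\Q)$.
\end{enumerate}
\end{SATZ}

By \cite[Propositions 2.2 and 2.3]{Hor26}, part 1 means that the strictness property on which that article is built (its Property 3) fails in general. By \cite[Remark 4.11]{Hor26}, the answer to \cite[Question 5.2]{Hor26} is therefore negative. I have not been able to decide the following.

\begin{FRAGE}
Is $F^p_\KK H^m(X,\Q)=F^pH^m(X,\Q)$ for all complex tori? Does $F^p_\KK$ contain $F^p_{\max}$ for all smooth projective varieties?
\end{FRAGE}

The proofs run as follows. A class $\alpha$ lies in $F^p_\OO$ if and only if it lifts to the $p$-th tensor power of the complex $[\Q\to\OO_X]$ (Section~\ref{SECTSYM}). This tensor power has the shape of a $p$-cube. On a torus we write down the lift by integrating a closed form over the faces of $[0,1]^p$ (Section~\ref{SECTCUBE}). The form is built from a family of endomorphisms of $H^1$ with coefficients in $L\otimes_\Q\dots\otimes_\Q L$, where $L$ is a field of definition of the periods. The use of these rings and of polynomial functions on the universal cover is taken from \cite{Hor26}; the integral replaces the spectral sequences used there. Theorem~\ref{THMAB} follows by taking norms along finite correspondences (Section~\ref{SECTTR}). For Theorem~\ref{THMNEG}.1 we construct a family $X_t$ with a class that stays in $F^2$. If it lifted on all members, then mixing the lifts on $X_s$ and $X_t$ would produce an impossible identity for the symmetric $4\times4$ determinant (Section~\ref{SECTNEG}).

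Unadorned tensor products are over $\Q$.

\section{The filtration by symbols}\label{SECTSYM}

Let $X$ be a compact complex manifold and let $\mathcal E^\bullet$ be its complex of smooth complex-valued forms. Consider the complexes of sheaves
\[ \JJ:=[\Q\to\OO_X]\ \subset\ \JJ_\infty:=[\Q\to\mathcal E^0] \]
in degrees $0$ and $1$. They, and their tensor powers, project onto the constant sheaf $\Q$ in degree $0$. The following is a variant of \cite[Section 2]{Hor26} and of the exponential complexes of \cite[Section 1.2]{Gon15}.

\begin{LEMMA}\label{LEMMAJ}
\begin{enumerate}
\item The composition $\JJ_\infty^{\otimes p}\to\Q\to\mathcal E^\bullet$ is homotopic to the morphism which vanishes in degrees $<p$ and is $f_1\otimes\dots\otimes f_p\mapsto(-1)^p\,\dd f_1\wedge\dots\wedge\dd f_p$ in degree $p$.
\item The image of $H^{m-p}(X,\Lambda^p_\Z\OO_X^*)_\Q$ in $H^m(X,\C)$ consists of rational classes, and
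\[ F^p_\OO H^m(X,\Q)=\mathrm{im}\bigl(\mathbb H^m(X,\JJ^{\otimes p})\to H^m(X,\Q)\bigr). \]
\end{enumerate}
\end{LEMMA}

\begin{proof}
1. For $p=1$ the identity map from $\JJ^1_\infty$ to $\mathcal E^0$ is a homotopy. For general $p$ take tensor powers and compose with the wedge product.

2. Since we work over a field, $\JJ^{\otimes p}\to(\OO_X/\Q)^{\otimes p}[-p]$ is a quasi-isomorphism. The exponential sequence identifies the direct summand $\Lambda^p_\Q(\OO_X/\Q)$ of $(\OO_X/\Q)^{\otimes p}$ with $(\Lambda^p_\Z\OO_X^*)\otimes_\Z\Q$. The morphism of part 1 factors through the projection to this summand, where it is $\pm\dlog$. Finally, cohomology on the compact space $X$ commutes with $-\otimes_\Z\Q$.
\end{proof}

\section{Integration over a cube}\label{SECTCUBE}

\begin{PAR}\label{PARSET}
Let $X=\C^g/\Gamma$ be a complex torus. Put $V_\Q=\Hom(\Gamma,\Q)$, and $V_R=V_\Q\otimes R$ for a $\Q$-algebra $R$. Let $W\subset V_\C$ be the space of $\C$-linear forms on $\C^g$. Then $H^\bullet(X,\Q)=\Lambda V_\Q$, and $F^pH^\bullet(X,\C)$ is the $p$-th power of the ideal generated by $W$. Fix a subfield $L\subseteq\C$ and a basis $w^1,\dots,w^g$ of $W$ which lies in $V_L$.

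Put $R=L^{\otimes p}$. For $I\subseteq\{1,\dots,p\}$ let $R_I\subseteq R$ and $\OO^I\subseteq\OO_X^{\otimes p}$ be the subalgebras generated by the tensor factors with index in $I$. Thus $\JJ^{\otimes p}$ is $\bigoplus_{|I|=r}\OO^I$ in degree $r$. A lower index $i$ on a vector or linear map defined over $L$ denotes extension of scalars along the $i$-th inclusion $L\to R$. In particular we have vectors $w_i^k\in V_{R_{\{i\}}}$.
\end{PAR}

\begin{PAR}
Triangulate the cube $\square=[0,1]^p$, with coordinates $u_1,\dots,u_p$, by the simplices $u_{\sigma(1)}\le\dots\le u_{\sigma(p)}$, where $\sigma$ runs over the permutations. The vertices are the characteristic vectors $1_I$ of the subsets $I$, and all faces of the cube are subcomplexes. Let $\square^I$ be the face where $u_i=0$ for all $i\notin I$. We call the faces $u_i=1$ the \emph{outer faces}. Let $(\Omega^\bullet(\square),\dd_\square)$ be Sullivan's algebra of piecewise polynomial forms with rational coefficients \cite{Sul77}. Such forms have rational integrals over the faces and satisfy Stokes' formula.
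\end{PAR}

\begin{DEF}\label{DEFDATUM}
Consider $\Q$-linear maps $\rho_{ik}\colon V_\Q\to\Omega^0(\square)\otimes R$ for $1\le i\le p$ and $1\le k\le g$. Extend
\[ G(v):=v-\sum_{i,k}\rho_{ik}(v)\,w_i^k \]
to an algebra homomorphism $G\colon\Lambda V_\Q\to\Omega^0(\square)\otimes\Lambda_RV_R$. The family $(\rho_{ik})$ is \textbf{adapted} to $\alpha\in\Lambda^mV_\Q$ if the following conditions hold.
\begin{enumerate}
\item[(a)] On each face $\square^I$, the map $\rho_{ik}$ has coefficients in $R_I$, and it vanishes there if $i\notin I$.
\item[(b)] If $\beta$ arises from $\alpha$ by contraction with $r$ elements of $\Gamma$, where $0\le r<p$, then $G(\beta)$ vanishes on all outer faces.
\end{enumerate}
\end{DEF}

\begin{KEYLEMMA}\label{KEYLEMMA}
If there is a family adapted to $\alpha$, then $\alpha\in F^p_\OO H^m(X,\Q)$.
\end{KEYLEMMA}

Conditions on derivatives, like (b), are used in a similar way to produce null-homotopies in commutative algebra, cf.\ \cite{HH13}. We first deduce the theorem.

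\begin{proof}[Proof of Theorem~\ref{THMTORI}]
1. Let $\alpha\in F^p_{\max}H^m(X,\Q)$ and take $L=\C$. Put $N=\bigoplus_jF^1_{\max}H^j(X,\Q)$. Contraction $\Lambda^jV_\Q\otimes V_\Q^*\to\Lambda^{j-1}V_\Q$ is a morphism of Hodge structures, and each single contraction maps $F^a$ to $F^{a-1}$. Hence all the elements $\beta$ in (b) lie in $N$.

Let $\pi=\sum_k\lambda^k(\cdot)\,w^k$ be the projector of $V_\C$ onto $W$ along $\overline W$, and define
\[ \rho_{ik}:=u_i\,\lambda^k_i\circ(1-u_{i-1}\pi_{i-1})\cdots(1-u_1\pi_1). \]
Condition (a) is clear. The sum defining $G$ telescopes, so that on $V_\Q$
\[ G=(1-u_p\pi_p)\cdots(1-u_1\pi_1). \]
The algebra endomorphism induced by $1-u\pi$ multiplies $H^{a,b}$ by $(1-u)^a$. It thus preserves $N\otimes\C[u]$, and for $u=1$ it annihilates $N\otimes\C$. As $N$ is defined over $\Q$, every factor of $G$ preserves $N\otimes R[u_1,\dots,u_p]$, and the $i$-th factor annihilates it on the face $u_i=1$. This proves (b).

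2. Let $\alpha\in F^pH^m(X,\Q)$ and take for $L$ a number field. Each $R_I$ is then a finite product of fields. Therefore the submodule of $V_{R_I}$ generated by the $w^k_i$ with $i\in I$ is the image of a projector. Since $V_{R_I}$ is free, we can write this projector as
\[ v\mapsto\sum_{i\in I}\sum_k\rho^I_{ik}(v)\,w_i^k \]
with $R_I$-linear forms $\rho^I_{ik}$. Put $\rho^I_{ik}=0$ for $i\notin I$. Let $\rho_{ik}$ be affine on each simplex, with value $\rho^I_{ik}$ at the vertex $1_I$. Condition (a) holds because the vertices of $\square^I$ are the $1_J$ with $J\subseteq I$.

All vertices $1_I$ of the face $u_i=1$ satisfy $i\in I$. So the $R$-linear extension of $G$ annihilates $w_i^1,\dots,w_i^g$ at these vertices, and hence on the whole face. On that face it then annihilates the ideal of $\Lambda_RV_R$ generated by these vectors. The elements $\beta$ in (b) are rational and lie in $F^1$. They thus lie in the ideal of $\Lambda_LV_L$ generated by the $w^k$, and consequently, for every $i$, in the ideal generated by $w_i^1,\dots,w_i^g$. This proves (b). Hence $F^pH^m(X,\Q)\subseteq F^p_\OO H^m(X,\Q)$, which gives both equalities.
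\end{proof}

\begin{proof}[Proof of Key Lemma~\ref{KEYLEMMA}]
Let $x_1,\dots,x_{2g}$ be the real coordinates on $\C^g$ dual to a basis of $\Gamma$. Locally on $X$ they are defined up to adding integers, and the $e_j=\dd x_j$ form a basis of $V_\Q$. Let $(\cA^\bullet,\dd)$ be the complex of sheaves on $X$ of forms which are locally polynomials with rational coefficients in the $x_j$ and $\dd x_j$. By the polynomial Poincar\'e lemma it is a resolution of $\Q$. The inclusion of $\Lambda V_\Q$ into its global sections induces the identification of \ref{PARSET}.

Write $w^k=\sum_je_j\otimes a_j^k$ with $a^k_j\in L$. The local functions $\sum_ja_j^kx_j$ are holomorphic, so we can form
\[ \xi^k:=\sum_jx_j\otimes a_j^k-1\otimes\sum_ja_j^kx_j \]
in $\cA^0\otimes\OO_X$. Adding integers to the $x_j$ changes both terms by the same amount. Hence $\xi^k$ is a global section. With $\dd$ acting \emph{only on the factor} $\cA^\bullet$, we have $\dd\xi^k=w^k$. The $p$ inclusions $\OO_X\to\OO_X^{\otimes p}$ give sections $\xi_i^k$ with $\dd\xi^k_i=w^k_i$.

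Consider the graded commutative dg-algebra
\[ \mathcal B:=\Omega^\bullet(\square)\otimes H^0(X,\cA^\bullet\otimes\OO_X^{\otimes p}) \]
with total differential $D$. For $v\in V_\Q$ put
\[ \eta(v):=\sum_{i,k}\rho_{ik}(v)\,\xi_i^k,\qquad \Phi(v):=v-D\eta(v)=G(v)-\dd_\square\eta(v). \]
The elements $\Phi(v)$ are closed of degree one. So $\Phi$ extends to an algebra homomorphism $\Lambda V_\Q\to\mathcal B$, and $D\Phi(\alpha)=0$. Expanding the products gives
\[ \Phi(\alpha)=\sum_{r\ge0}\ \sum_{j_1<\dots<j_r}\pm\,\dd_\square\eta(e_{j_1})\cdots\dd_\square\eta(e_{j_r})\;G(\iota_{j_1}\cdots\iota_{j_r}\alpha), \]
where $\iota_j$ is contraction with the $j$-th basis vector of $\Gamma$. On an outer face the terms with $r<p$ vanish by (b). The others vanish because the face has dimension $p-1$. Thus $\Phi(\alpha)$ restricts to zero on every outer face.

By (a), the restriction of $\Phi(\alpha)$ to $\square^I$ has coefficients in $\cA^\bullet\otimes\OO^I$. We may therefore define
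\[ c_I:=(-1)^{|I|}\int_{\square^I}\Phi(\alpha)\ \in H^0(X,\cA^{m-|I|}\otimes\OO^I), \]
and $c_\emptyset=\alpha$. For $I=\{i_1<\dots<i_r\}$, the boundary of $\square^I$ is $\sum_l(-1)^l\square^{I\setminus\{i_l\}}$ plus pieces of outer faces. Integrating $D\Phi(\alpha)=0$ over $\square^I$ gives, by Stokes' formula,
\[ \sum_{l=1}^r(-1)^{l-1}c_{I\setminus\{i_l\}}+(-1)^r\,\dd c_I=0. \]
So $(c_I)_I$ is a global cocycle of degree $m$ in $\JJ^{\otimes p}\otimes\cA^\bullet$ which projects to $\alpha$ in $\cA^\bullet$. The inclusion $\JJ^{\otimes p}\to\JJ^{\otimes p}\otimes\cA^\bullet$ is a quasi-isomorphism compatible with the projections. Lemma~\ref{LEMMAJ} now gives the claim.
\end{proof}

\section{Transfers}\label{SECTTR}

\begin{PAR}\label{PARFACTS}
We use three known results.
\begin{enumerate}
\item[(i)] Let $R$ be an excellent regular local ring containing an infinite field, with fraction field $F$. Then $K_p^M(R)\to K_p^M(F)$ is injective. Its image is the common kernel of the residue maps at the primes of height one \cite[Theorem 7.1]{Ker09}. This applies to the local rings of a complex manifold.
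\item[(ii)] There are norm maps $K_p^M(E)\to K^M_p(F)$ for finite extensions $E|F$ of fields of characteristic zero, and hence, summing over the factors, for finite \'etale $F$-algebras. They commute with extension of the base field. The residue of a norm at a discrete valuation of $F$ is the sum of the norms of the residues at the valuations above it \cite[Sections 7.3, 7.4]{GS06}.
\item[(iii)] Let $Y$ and $A$ be connected smooth projective varieties. Every cycle of dimension $\dim Y$ on $Y\times A$ is rationally equivalent to a combination of subvarieties which are finite and surjective over $Y$. This is the moving lemma of \cite[Theorem 3.1]{FL98} applied to the fibres $\{y\}\times A$; see also \cite[Theorem 7.1]{FV00}.
\end{enumerate}
\end{PAR}

\begin{PROP}\label{PROPTR}
Let $X$ and $X'$ be connected compact complex manifolds and let $Z$ be a connected normal complex space. Let $f\colon Z\to X$ and $h\colon Z\to X'$ be holomorphic, with $f$ finite and surjective. Then
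\[ f_*h^*\bigl(F^p_\OO H^m(X',\Q)\bigr)\subseteq F^p_\KK H^m(X,\Q), \]
where $f_*$ is induced by the trace $f_*\Q_Z\to\Q_X$.
\end{PROP}

\begin{proof}
We first construct a morphism of sheaves
\[ \Nm\colon f_*\Lambda^p_\Z\OO_Z^*\to\KK^{M,\mathrm{an}}_{p,X}. \]
Let $\cM$ denote sheaves of meromorphic functions. The stalk of the source at $x$ is $\bigoplus_{f(z)=x}\Lambda^p_\Z\OO_{Z,z}^*$. Each $\OO_{Z,z}$ is the integral closure of $\OO_{X,x}$ in the finite field extension $\cM_{Z,z}$ of $\cM_{X,x}$. By (ii), the norm of a symbol of units of $\OO_{Z,z}$ has no residue at any prime of height one of $\OO_{X,x}$. By (i), it lies in $K_p^M(\OO_{X,x})$. This defines $\Nm$ on stalks.

Over a small connected open set $U\subset X$, the algebra $f_*\cM_Z$ is free over $\cM_X$. Its stalks arise by base change from the finite \'etale algebra $\cM(f^{-1}U)$ over the field $\cM(U)$. For a symbol of units on $f^{-1}U$, the stalkwise norms are therefore the germs of a single element of $K_p^M(\cM(U))$. By (i), $\KK^{M,\mathrm{an}}_{p,X}$ is a subsheaf of the Milnor $K$-sheaf of $\cM_X$. Hence these germs form a section of $\KK^{M,\mathrm{an}}_{p,X}$, and $\Nm$ is a morphism of sheaves.

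Next, pulling back by $h$ and summing over the sheets of $f$ defines a morphism of complexes
\[ \Tr\colon f_*h^{-1}\Omega^\bullet_{X'}\to\Omega_X^\bullet. \]
Indeed, the sum is holomorphic off the branch locus. Outside an analytic subset of $X$ of codimension at least two, $f$ is locally of the form $(z_1,z_2,\dots)\mapsto(z_1^e,z_2,\dots)$, and there the trace of a holomorphic form is holomorphic. It extends everywhere by Hartogs' theorem. The functor $f_*h^{-1}$ is exact, so $\Tr$ is a morphism of resolutions which extends the trace $f_*\C_Z\to\C_X$.

The equality $\dlog\circ\Nm\circ h^*=\Tr\circ\dlog$ holds off the branch locus, hence everywhere. So if $\beta\in H^{m-p}(X',\Lambda^p_\Z\OO_{X'}^*)_\Q$ has class $\alpha$, then $\Nm(h^*\beta)$ has class $f_*h^*\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMAB}]
Let $\gamma\colon H^\bullet(A,\Q)\to H^\bullet(Y,\Q)$ be the surjection induced by the given cycle. By (iii) and normalization, $\gamma$ is a rational combination of maps $f_*h^*$, with $Z$ normal, $f\colon Z\to Y$ finite and surjective, and $h\colon Z\to A$. Applying Proposition~\ref{PROPTR} to the spaces $Z\times T$ gives
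\[ (\gamma\otimes1)\bigl(F^p_\OO H^m(A\times T,\Q)\bigr)\subseteq F^p_\KK H^m(Y\times T,\Q). \]
Polarizable Hodge structures are semisimple, so $\gamma$ has a section $\sigma$ which is a morphism of Hodge structures. Then $\sigma\otimes1$ is a section of $\gamma\otimes1$ which respects $F^p_{\max}$ and $F^p$. Both assertions follow from Theorem~\ref{THMTORI} for the torus $A\times T$.
\end{proof}

\begin{PAR}\label{PAREX}
To show that $Y$ is of effective Abelian type, it suffices to span its cohomology by the images of finitely many degree-preserving correspondences from Abelian varieties $A_j$. Indeed, one composes them with the restrictions from $A=\prod A_j$ to the factors, takes the sum, and adjusts degree zero by a multiple of $Y\times\{0\}$. A correspondence which raises degrees by $2c>0$ is also allowed: replace $A_j$ by its product with an Abelian variety of dimension $c$, and integrate over the new factor.

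It follows that the class contains Abelian varieties, curves, and varieties whose cohomology is algebraic. It is closed under products, under smooth images by generically finite morphisms, and under blow-ups in smooth centres whose components belong to the class. By the inductive structure of \cite{SK79}, it contains the Fermat hypersurfaces. Finally, let $S$ be a projective K3 surface whose transcendental lattice is embedded into $H^2(B,\Q)$ by an algebraic cycle, for an Abelian variety $B$. The transposed cycle, composed with the hard Lefschetz isomorphism of $B$, maps $H^2(B,\Q)$ onto $H^2(S,\Q)$ modulo divisor classes. So $S$ belongs to the class.
\end{PAR}

The norm maps depend on the Steinberg relations. The quadric shows that this cannot be avoided.

\begin{proof}[Proof of Theorem~\ref{THMNEG}.2]
By Theorem~\ref{THMAB}, $F^2_\KK H^4(Y,\Q)=H^4(Y,\Q)$. In this proof, tensor products are over $\OO_Y$. The map $\Lambda^2_\Q(\OO_Y/\Q)\to\Omega^2\subset\Omega^1\otimes\Omega^1$ lifts to the bundle of first jets in the first factor, by
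\[ f\wedge f'\mapsto j^1(\dd f)\otimes\dd f'-j^1(\dd f')\otimes\dd f\ \in J^1(\Omega^1)\otimes\Omega^1. \]
Hence the Dolbeault class of an element of $F^2_\OO H^4(Y,\Q)$ is annihilated by the connecting map
\[ \partial\colon H^2(Y,\Omega^1\otimes\Omega^1)\to H^3(Y,\Omega^1\otimes\Omega^1\otimes\Omega^1) \]
of the jet sequence. It remains to see that $\partial$ is non-zero on $H^2(Y,\Omega^2)=H^4(Y,\C)$.

The map $\partial$ is given by the curvature of $\Omega^1$ acting on the first factor \cite{Ati57}. Use the symmetric metric on $Y=SO(6)/(SO(2)\times SO(4))$. The curvature and all invariant forms are parallel. Their products are parallel, hence harmonic, and so vanish in cohomology only if they vanish pointwise. Identify a tangent space with $\C^4$ with its standard bilinear form, and put $\theta=(\dd\bar z_1,\dots,\dd\bar z_4)$. Up to a non-zero factor, the curvature of the tangent bundle is
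\[ \mathcal R(u)v=(\theta,u)\,v+(\theta,v)\,u-(u,v)\,\theta. \]
The formula $\omega(v,w)=\det(\theta,\theta,v,w)$ defines an invariant $(2,2)$-form, and
\[ \omega(\mathcal R(u)u,u)=-(u,u)\det(\theta,\theta,\theta,u) \]
is non-zero whenever $(u,u)\ne0$. Thus $\partial\omega\neq0$.
\end{proof}

\section{Failure of strictness}\label{SECTNEG}

\begin{PAR}\label{PARDET}
Let $E$ be the $10$-dimensional space of complex linear forms in the entries of a symmetric $4\times4$ matrix
\[ M=\begin{pmatrix}x_0&x^\top\\ x&Y\end{pmatrix}, \]
where $Y$ has size $3\times3$. For $t\in\C^3$ let $\tau_t$ be the substitution $M\mapsto n_tMn_t^\top$ with $n_t=\left(\begin{smallmatrix}1&0\\ t&1_3\end{smallmatrix}\right)$. It fixes $\det M\in S^4E$ and sends $Y$ to
\[ Y(t)=Y+tx^\top+xt^\top+x_0\,tt^\top. \]
Let $y_1(t),\dots,y_6(t)$ be the distinct entries of $Y(t)$, and let $E_t\subset E$ be their span. We have $\tau_sy_a(t)=y_a(s+t)$. Every term of $\det M$ contains at least two entries of $Y$. Hence, for every $t$, $\det M$ lies in the square of the ideal generated by $E_t$.
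\end{PAR}

\begin{PAR}\label{PARFAMILY}
Put $P=E^{\oplus4}\oplus\C\zeta_1\oplus\C\zeta_2$, a space of dimension $42$, and $P_t=E_t^{\oplus4}\subset P$. The matrix entries and $\zeta_1,\zeta_2$ form a basis of $P$. Let $H$ be the diagonal Hermitian form with value $1$ on the basis vectors in $P_0$ and $-1$ on the others. Give $V_\C=P\oplus\overline P$ the rational structure
\[ V_\Q=\{v+\bar v \mid v\in P\text{ has coordinates in }\Q(i)\}. \]
For $t$ in a small closed cube $Q_0\subset\R^3$ around $0$, the form $H$ is positive definite on $P_t$ and negative definite on $P_t^\perp$. Then
\[ W_t:=P_t\oplus\overline{P_t^\perp} \]
is the $(1,0)$-part of a Hodge structure of weight one on $V_\Q$, polarized by the imaginary part of $H$. After choosing a lattice we get Abelian varieties $X_t$ of dimension $42$, all with the same underlying real torus $T$. Choose a basis $(w_a(t))$ of $W_t$, continuous in $t$, which consists of the four copies of $y_1(t),\dots,y_6(t)$ and of a basis of $\overline{P_t^\perp}$.

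The tensor product of the four copies of $E$ is a direct summand of $\Lambda^4P$. Let $\delta$ be the symmetric tensor in it which maps to $\det M\in S^4E$, and put
\[ \alpha:=\delta\wedge\zeta_1\wedge\zeta_2+\overline{\delta\wedge\zeta_1\wedge\zeta_2}. \]
This class is real and defined over $\Q(i)$, hence rational. It lies in $F^2H^6(X_t,\Q)$ for all $t\in Q_0$. For the first summand this follows from \ref{PARDET}, and for the second from $\bar\zeta_1,\bar\zeta_2\in W_t$.
\end{PAR}

Theorem~\ref{THMNEG}.1 follows from Baire's theorem and the next proposition.

\begin{PROP}\label{PROPMEAGRE}
The set $\Sigma=\{t\in Q_0\mid\alpha\in F^2_\OO H^6(X_t,\Q)\}$ is meagre.
\end{PROP}

By Theorem~\ref{THMTORI}.2, $\Sigma$ contains all points with algebraic coordinates, so it is nevertheless dense. The proof of the proposition starts from a countability argument in the spirit of \cite{Mum69}. The lifts of $\alpha$ need not depend smoothly on $t$, and the following notion serves as a substitute for smoothness.

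\begin{DEF}
Let $Q\subset\R^3$ be a closed cube with non-empty interior. A function on $Q\times Q$ has \textbf{rank} $\le r$ if it is a sum of $r$ functions of the form $\phi(s)\psi(t)$. Let $\cS(Q)$ be the space of complex functions on $Q\times Q$ whose uniform distance from the functions of rank $\le r$ is $O(r^{-K})$ as $r\to\infty$, for every $K$.
\end{DEF}

No continuity or measurability is required. The space $\cS(Q)$ is a $\C[s,t]$-module which contains $1$. We put $z=t-s$, with components $z_1,z_2,z_3$.

\begin{LEMMA}\label{LEMMAMIX}
If $\Sigma$ is not meagre, there are a cube $Q\subseteq Q_0$ and elements $q_{ab}\in\Lambda^4V_\C\otimes_\C\cS(Q)$ such that
\[ \alpha=\sum_{a,b}w_a(s)\wedge w_b(t)\wedge q_{ab}(s,t)\qquad\text{for all }s,t\in Q. \]
\end{LEMMA}

\begin{LEMMA}\label{LEMMAJET}
For every $k\ge1$ there is a $\C[z]$-linear map $j\colon\cS(Q)\to\C[z]/(z_1^k,z_2^k,z_3^k)$ with $j(1)=1$.
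\end{LEMMA}

\begin{LEMMA}\label{LEMMADET}
In $\C[x_0,x,Y,z]$, the polynomial $\det M$ does not lie in the ideal generated by $z_1^7,z_2^7,z_3^7$ and the products $y_a(0)\,y_b(z)$.
\end{LEMMA}

\begin{proof}[Proof of Proposition~\ref{PROPMEAGRE}]
Suppose that $\Sigma$ is not meagre. Project the identity of Lemma~\ref{LEMMAMIX} to the summand of $\Lambda^6V_\C$ which has degree one in each copy of $E$ and in each of $\zeta_1,\zeta_2$. Identify this summand with the fourth tensor power of $E$ and map it to $S^4E$. Terms with a factor in $\overline P$ disappear, and we get
\[ \det M=\sum_{a,b=1}^6y_a(s)\,y_b(t)\,q'_{ab}(s,t),\qquad q'_{ab}\in S^2E\otimes_\C\cS(Q). \]
The substitution $\tau_{-s}$ is polynomial in $s$ and fixes $\det M$. It turns this into
\[ \det M=\sum_{a,b=1}^6y_a(0)\,y_b(z)\,q''_{ab}(s,t),\qquad q''_{ab}\in S^2E\otimes_\C\cS(Q). \]
Applying the map of Lemma~\ref{LEMMAJET} with $k=7$ to the coefficients contradicts Lemma~\ref{LEMMADET}.
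\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{LEMMAMIX}]
Fix a flat metric on $T$. A \emph{pattern} consists of the following data:
\begin{itemize}
\item a finite cover $(U_i)$ of $T$ by open balls with rational centres and radii;
\item for each non-empty intersection $U_I$, a vector space $L_I=\Q^{n_I}$ with a distinguished non-zero vector $1$, together with transitive linear maps $L_I\to L_J$ for $I\subseteq J$ which preserve $1$;
\item a \v Cech cocycle $c$ of total degree $6$ with coefficients in the complexes $[\Q\to L_I]^{\otimes2}$, whose component with coefficients in $\Q$ represents $\alpha$.
\end{itemize}
There are countably many patterns. A \emph{realization at $t$} is a compatible family of $\Q$-linear maps $r\colon L_I\to\OO_{X_t}(U_I)$ with $r(1)=1$. It is \emph{bounded by $C$} if the images of all standard basis vectors are bounded by $C$.

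For every $t\in\Sigma$, some pattern has a bounded realization at $t$. Indeed, $\alpha$ lifts to $\mathbb H^6(X_t,\JJ^{\otimes2})$ by Lemma~\ref{LEMMAJ}. On a paracompact space a presheaf and its sheafification have the same \v Cech cohomology. So the lift is represented, on a finite cover, by a cocycle with values in the presheaf tensor product. It involves finitely many holomorphic functions. After passing to a refinement by balls whose closures lie in the original open sets, these functions are bounded. Take for $L_I$ the $\Q$-span of $1$ and of the restrictions of the functions which occur on the $U_J$ with $J\subseteq I$.

For a fixed pattern and a fixed integer $C$, the set of $t\in Q_0$ with a realization bounded by $C$ is closed. To see this, note that Cauchy's estimates bound all derivatives on compact subsets of $U_I$, uniformly in $t\in Q_0$. A sequence of realizations thus has a subsequence which converges with all derivatives on compact subsets, and the Cauchy--Riemann equations pass to the limit. Since $\Sigma$ is not meagre, one of these countably many closed sets contains a cube $Q$. For each $t\in Q$ choose a realization $r_t$ of the corresponding pattern, bounded by $C$.

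For $s,t\in Q$, the cocycle $(r_s\otimes r_t)(c)$ has values in $\JJ_\infty^{\otimes2}$ and lifts $\alpha$. Write the component of $c$ in $L_I\otimes L_I$, where $|I|=5$, as a finite sum $\sum l\otimes l'$. By Lemma~\ref{LEMMAJ}.1, $\alpha$ is represented by the \v Cech $4$-cocycle of closed $2$-forms
\[ \omega_I=\sum\dd r_s(l)\wedge\dd r_t(l'). \]
By the usual comparison with de Rham cohomology, $\alpha$ is then the class of the closed form $\sum_I\omega_I\wedge\chi_I$. Here the $\chi_I$ are smooth $4$-forms with compact support in $U_I$, built from a partition of unity and independent of $s$ and $t$. The class of a closed form on $T$ is its average over $T$.

Expand $\dd r_s(l)$ in the basis $w_a(s)$ and $\dd r_t(l')$ in the basis $w_b(t)$, and average. This gives the required identity, where each coordinate of $q_{ab}$ is a finite sum of integrals
\[ \int_T\phi(s,\xi)\,\psi(t,\xi)\,\dd\xi. \]
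After inserting a cut-off function equal to $1$ on the support of $\chi_I$, both $\phi(s,\cdot)$ and $\psi(t,\cdot)$ are smooth on all of $T$. Each of their derivatives is bounded uniformly in $s$ and $t$. Now apply Parseval's formula and keep the frequencies in $[-n,n]^{84}$. This approximates the integral by a function of rank $\le(2n+1)^{84}$, with uniform error $O(n^{-K})$ for every $K$. Hence the integral lies in $\cS(Q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEMMAJET}]
We claim that
\begin{equation}\label{eqmon}
(z_1z_2z_3)^{k-1}\notin(z_1^k,z_2^k,z_3^k)\,\cS(Q).
\end{equation}
Otherwise there are $m_1,m_2,m_3\in\cS(Q)$ such that, wherever $z_1z_2z_3\neq0$,
\begin{equation}\label{eqcauchy}
\frac1{z_1z_2z_3}=\frac{m_1}{(z_2z_3)^k}+\frac{m_2}{(z_1z_3)^k}+\frac{m_3}{(z_1z_2)^k}.
\end{equation}
Choose $s^0$ and $0<\ell\le1$ with $s^0+[0,\ell]^3\subseteq Q$. For large $r$ put $N=3r+1$, $h=\ell/N$ and $\varepsilon=h/(4N)$. Evaluate (\ref{eqcauchy}) at
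\[ s=s^0+ha,\qquad t=s^0+hb+\varepsilon(1,1,1),\qquad a,b\in\{0,\dots,N-1\}^3. \]
This gives an identity of $N^3\times N^3$ matrices.

The left side is the third tensor power of the $N\times N$ matrix with entries $(h(b-a)+\varepsilon)^{-1}$. The diagonal of the latter is $\varepsilon^{-1}$, and its off-diagonal part has operator norm at most $2N/h=(2\varepsilon)^{-1}$. So all singular values of the left side are at least $1$.

On the right side replace each $m_i$ by an approximation of rank $\le r$ with error $O(r^{-K})$. The matrix of $(z_2z_3)^{-k}$ has rank at most $N^2$, because its rows do not depend on $a_1$. Multiplying it entrywise by $\phi(s)\psi(t)$ does not increase the rank. The same applies to the other two terms. The modified right side thus has rank at most $3rN^2<N^3$. Since $|z_i|\ge\varepsilon$, it differs from the left side by $O(N^3\varepsilon^{-2k}r^{-K})=O(N^{3+4k-K})$ in operator norm. For $K>4k+3$ and large $r$ this is less than $1$, a contradiction. This proves (\ref{eqmon}).

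We conclude as in Hochster's splitting criterion \cite{Hoc73}. Put $\kappa=(k-1,k-1,k-1)$. By (\ref{eqmon}) there is a linear form $\lambda$ on $\cS(Q)$ which vanishes on $(z_1^k,z_2^k,z_3^k)\cS(Q)$ and has $\lambda(z^\kappa)=1$. The map
\[ f\mapsto\sum_{0\le\nu\le\kappa}\lambda(z^{\kappa-\nu}f)\,z^\nu \]
to $\C[z]/(z_1^k,z_2^k,z_3^k)$ is $\C[z]$-linear. Its value at $1$ has constant term $1$ and is therefore a unit. Dividing by this unit gives $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEMMADET}]
Suppose that $\det M$ lies in the ideal. Set $x_0=1$ and pass to the variables $x$, $x'=x+z$ and $Z=Y-xx^\top$. Then
\[ \det M=\det Z,\qquad Y(0)=Z+xx^\top,\qquad Y(z)=Z+x'x'^\top. \]
Give $x$ and $x'$ weight $1$, and $Z$ weight $2$. Taking the part of weight $6$ removes the multiples of the $z_i^7$ and leaves
\[ \det Z=\sum_{a,b}(Z+xx^\top)_a\,(Z+x'x'^\top)_b\;q_{ab} \]
with $q_{ab}$ of weight $2$. Average over $x\mapsto-x$, keeping $x'$ and $Z$ fixed. We may then assume that $q_{ab}=\ell_{ab}(Z,xx^\top,x'x'^\top)$ for linear forms $\ell_{ab}$. So the cubic form
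\[ \Theta(Z,B,B')=\det Z-\sum_{a,b}(Z+B)_a\,(Z+B')_b\;\ell_{ab}(Z,B,B') \]
in three symmetric $3\times3$ matrices vanishes whenever $B$ and $B'$ have rank at most one. By scaling, the same holds for its components $\Theta_{ij}$ of degree $i$ in $B$ and $j$ in $B'$. Symmetric matrices of rank one span all symmetric matrices, so $\Theta_{ij}=0$ for $i,j\le1$. As $\Theta$ is cubic, we get
\[ \Theta=\Theta'+\Theta'',\qquad\Theta'=\sum_{i\ge2}\Theta_{ij},\quad\Theta''=\sum_{j\ge2}\Theta_{ij}. \]
Now $\Theta(Z,B,-Z)=\det Z$ does not depend on $B$, and $\Theta'(Z,B,-Z)$ is its part of degree at least two in $B$. Hence $\Theta'(Z,B,-Z)=0$. Likewise $\Theta''(Z,-Z,B')=0$. Therefore $\det Z=\Theta(Z,-Z,-Z)=0$ identically, which is absurd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ati57} M.~F. Atiyah. Complex analytic connections in fibre bundles. \emph{Trans. Amer. Math. Soc.} 85 (1957), 181--207.

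\bibitem{FL98} E.~M. Friedlander and H.~B. Lawson. Moving algebraic cycles of bounded degree. \emph{Invent. Math.} 132 (1998), 91--119.

\bibitem{FV00} E.~M. Friedlander and V.~Voevodsky. Bivariant cycle cohomology. In \emph{Cycles, transfers, and motivic homology theories}, Ann. of Math. Stud. 143, Princeton, 2000, 138--187.

\bibitem{GS06} P.~Gille and T.~Szamuely. \emph{Central simple algebras and Galois cohomology}. Cambridge University Press, 2006.

\bibitem{Gon15} A.~B. Goncharov. Exponential complexes, period morphisms, and characteristic classes. arXiv:1510.07270.

\bibitem{Gro69} A.~Grothendieck. Hodge's general conjecture is false for trivial reasons. \emph{Topology} 8 (1969), 299--303.

\bibitem{HH13} J.~Herzog and C.~Huneke. Ordinary and symbolic powers are Golod. \emph{Adv. Math.} 246 (2013), 89--99.

\bibitem{Hoc73} M.~Hochster. Contracted ideals from integral extensions of regular rings. \emph{Nagoya Math. J.} 51 (1973), 25--43.

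\bibitem{Hor26} F.~H\"ormann. A holomorphic $(2,2)$-Theorem for Abelian varieties of CM-type. arXiv:2609.00269.

\bibitem{Ker09} M.~Kerz. The Gersten conjecture for Milnor $K$-theory. \emph{Invent. Math.} 175 (2009), 1--33.

\bibitem{Mum69} D.~Mumford. Rational equivalence of $0$-cycles on surfaces. \emph{J. Math. Kyoto Univ.} 9 (1969), 195--204.

\bibitem{OAIa} OpenAI. The rational Hodge conjecture for CM abelian varieties. Preprint, September 2026, \url{github.com/openai/math}.

\bibitem{OAIb} OpenAI. The rational Hodge conjecture for products of K3 surfaces. Preprint, October 2026, \url{github.com/openai/math}.

\bibitem{OAIc} OpenAI. Algebraicity of Kuga--Satake correspondences for K3 surfaces. Preprint, October 2026, \url{github.com/openai/math}.

\bibitem{SK79} T.~Shioda and T.~Katsura. On Fermat varieties. \emph{T\^ohoku Math. J.} 31 (1979), 97--115.

\bibitem{Sul77} D.~Sullivan. Infinitesimal computations in topology. \emph{Publ. Math. IH\'ES} 47 (1977), 269--331.

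\bibitem{Voi02} C.~Voisin. A counterexample to the Hodge conjecture extended to K\"ahler varieties. \emph{Int. Math. Res. Not.} 2002, no.~20, 1057--1075.

\end{thebibliography}

\end{document}
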